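\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Mag}{\operatorname{Mag}}
\newcommand{\MH}{\operatorname{MH}}
\newcommand{\Cau}{\operatorname{Cau}}
\newcommand{\eps}{\varepsilon}

\title{Change of basis and invariance of magnitude under sycamore twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Roff and
Tajima--Yoshinaga that a sycamore twist does not change the magnitude of a
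finite metric space. We subtract from each biased point a multiple of its
projection, and observe that in the resulting basis the two spaces have the
same similarity matrix. Neither homology nor discrete Morse theory is needed.

We also give a direct proof of the cellular form of the theorem, which
compares the critical cells of the magnitude homotopy types of possibly
infinite spaces. The Mayer--Vietoris formula is obtained along the way.
\end{abstract}

\tableofcontents

\section{Introduction}

Magnitude is a numerical invariant of metric spaces due to Leinster
\cite{Lei-met}. It was categorified to magnitude homology by
Hepworth--Willerton \cite{HW} and Leinster--Shulman \cite{LS}. These groups
are in turn the reduced homology of pointed spaces $\calM^\ell(X)$,
$\ell\geq 0$, which appear in \cite{HW, BK}. Building on Asao--Izumihara
\cite{AI}, Tajima--Yoshinaga \cite{TY} described $\calM^\ell(X)$ by means of
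a causal order on $X\times\R$ and named it the magnitude homotopy type.

Two spaces can often be glued along a common subspace in more than one way,
and one may ask when the magnitude is independent of the choice. Leinster
\cite[Theorem 5.2]{L} proved this for Whitney twists of graphs along an edge,
by writing down a weighting and checking the weighting equations.
Roff \cite{Roff} introduced the larger class of \emph{sycamore twists}, and
proved the invariance for graphs by showing that a certain complex of
``non-twistable'' paths is contractible. Tajima--Yoshinaga extended her
theorem to metric spaces, using a discrete Morse matching on $\calM^\ell(X)$
called the \emph{projecting matching}. Their result is as follows.

\begin{theorem}[{\cite[Theorem 5.20, Corollary 5.21]{TY}}]
\label{thm:main}
Let $X$ and $Y$ be metric spaces which differ by a sycamore twist.
\begin{itemize}
\item[$(1)$]
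If $X$ and $Y$ are finite, then $\Mag(X)=\Mag(Y)$, and
$\widetilde{\chi}(\calM^\ell(X))=\widetilde{\chi}(\calM^\ell(Y))$ for all
$\ell\geq 0$.
\item[$(2)$]
In general, for each $\ell\geq 0$, the critical cells of the projecting
matchings on $\calM^\ell(X)$ and on $\calM^\ell(Y)$ are in
dimension-preserving bijection.
\end{itemize}
\end{theorem}

The purpose of this paper is to give a simpler, self-contained proof of
Theorem \ref{thm:main}. In \cite{TY}, part $(1)$ is deduced from $(2)$, and
$(2)$ rests on Roff's decomposition of a sequence into flat pieces. We prove
the two parts independently, from one lemma on distances
(Lemma \ref{lem:dist}).
\begin{itemize}
\item
For $(1)$, we regard the matrix $(q^{d(x,y)})$ as a bilinear form. The twist
changes only the distances from one side $G$ of the gluing to the biased
points $h$ of the other side. If $\pi(h)$ is the projection of $h$, then the
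vector $h-q^{d(h,\pi(h))}\pi(h)$ is orthogonal to all of $G$. Replacing $h$
by this vector therefore makes the twist invisible (Theorem \ref{thm:basis}).
\item
For $(2)$, we erase from a sequence the points of the gluing locus. The
matching does not change the word that remains. One inequality then gives
both acyclicity and boundedness (Lemma \ref{lem:descent}), and the bijection
is checked on pairs of consecutive entries (Theorem \ref{thm:cells}).
\end{itemize}
The first argument yields more than $(1)$. The determinant, the signature at
every scale, and the magnitude of compact positive definite spaces are also
invariant (\S \ref{sec:conseq}).

Let us make clear what is taken from earlier work. Simultaneous row and
column operations are a classical tool for distance matrices of glued graphs;
see Graham--Hoffman--Hosoya \cite{GHH} and, for gluing along an edge,
Cheng--Lin \cite{CL}. Moving the weight of $h$ to $\pi(h)$ with the factor
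$q^{d(h,\pi(h))}$ is an idea of Leinster \cite[\S\S 4--5]{L}, whose treatment
of Whitney twists is the closest precursor of our proof of $(1)$. We have not
found the change of basis for sycamore twists in the literature. In $(2)$,
the matching is that of \cite{TY}, and the bijection is essentially that of
\cite[Proposition 5.6]{Roff}; our contribution there is the shorter
verification.

The paper is organized as follows. In \S \ref{sec:pre}, we recall magnitude
and sycamore twists, and compute the glued metrics. In \S \ref{sec:inv}, we
prove $\Mag(X)=\Mag(Y)$. In \S \ref{sec:mht}, we recall the magnitude
homotopy type, prove the remaining assertions of Theorem \ref{thm:main}, and
derive the Mayer--Vietoris formula of \cite{TY}.

\section{Preliminaries}
\label{sec:pre}

\subsection{Magnitude}
\label{sec:mag}

Let $\Lambda$ be the ring of formal series $\sum_{r\geq 0}c_rq^r$ with real
exponents and coefficients, having only finitely many nonzero terms below any
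given exponent. It is a subring of the ring of Hahn series used in \cite{TY}.

Let $X$ be a metric space. On the free $\Lambda$-module with basis $X$, define
a symmetric bilinear form and a linear form by
\[
\langle x,y\rangle_X=q^{d(x,y)},\qquad \eps(x)=1\qquad (x,y\in X).
\]
Suppose that $X$ is finite. The matrix $Z_X=(q^{d(x,y)})_{x,y\in X}$ has the
inverse $\sum_{n\geq 0}(I-Z_X)^n$, and the \emph{magnitude} $\Mag(X)$ is the
sum of the entries of $Z_X^{-1}$. Equivalently,
\begin{equation}
\label{eq:weight}
\Mag(X)=\eps(w_X),
\end{equation}
where the \emph{weighting} $w_X$ is the unique vector satisfying
$\langle w_X,v\rangle_X=\eps(v)$ for all $v$.

\subsection{Gluing metric spaces and sycamore twists}
\label{sec:gluing}

Let $K$ be a nonempty metric space, contained as a closed subspace in each of
two metric spaces $G$ and $H$. Put $G^\circ=G\smallsetminus K$ and
$H^\circ=H\smallsetminus K$. Let $\alpha:K\to K$ be a bijective isometry.
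(In \cite{TY}, $K$ is compact. We do not need this.)

Let $X$ be the gluing of $G$ and $H$ which identifies $k\in G$ with $k\in H$,
and let $Y$ be the gluing which identifies $k\in G$ with $\alpha(k)\in H$, for
$k\in K$. We realize both on the same set $S=G\sqcup H^\circ$. Define
$j_X,j_Y:H\to S$ to be the identity on $H^\circ$, and
\[
j_X(k)=k,\qquad j_Y(k)=\alpha^{-1}(k)\qquad (k\in K).
\]
For $V\in\{X,Y\}$, the glued metric $d_V$ \cite[Lemma I.5.24]{BH} equals $d_G$
on $G$ and $d_H$ on $H^\circ$, and
\begin{equation}
\label{eq:glue}
d_V(g,h)=\inf_{k\in K}\bigl(d_G(g,j_V(k))+d_H(k,h)\bigr)
\qquad (g\in G,\ h\in H^\circ).
\end{equation}
By the triangle inequality, $j_V:H\to V$ is an isometric embedding.

\begin{definition}[\cite{Roff, TY}]
A point $h\in H^\circ$ is \emph{biased} if there is $\pi(h)\in K$ such that
\begin{equation}
\label{eq:biased}
d_H(k,h)=d_H(k,\pi(h))+d_H(\pi(h),h)\quad\mbox{for all }k\in K.
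\end{equation}
Let $H_*$ be the set of biased points, and let
$H_0=H^\circ\smallsetminus H_*$. The spaces $X$ and $Y$ differ by a
\emph{sycamore twist} if
\begin{equation}
\label{eq:neutral}
d_H(\alpha(k),h)=d_H(k,h)\quad\mbox{for all }k\in K,\ h\in H_0.
\end{equation}
\end{definition}

We assume (\ref{eq:neutral}) from now on. The projection $\pi(h)$ is the
unique point of $K$ nearest to $h$. We write $\rho(h)=d_H(\pi(h),h)>0$ and
$\pi_V(h)=j_V(\pi(h))$.

\begin{lemma}
\label{lem:dist}
\begin{itemize}
\item[$(a)$]
$d_X(x,y)=d_Y(x,y)$, unless one of $x,y$ lies in $G$ and the other in $H_*$.
\item[$(b)$]
$d_V(g,h)=d_G(g,\pi_V(h))+\rho(h)$ for $g\in G$, $h\in H_*$ and
$V\in\{X,Y\}$.
\end{itemize}
\end{lemma}
\begin{proof}
$(a)$ Only pairs in $G\times H_0$ need to be checked. Replace $k$ by
$\alpha(k)$ in the formula (\ref{eq:glue}) for $d_Y$. By (\ref{eq:neutral}),
it becomes the formula for $d_X$.

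$(b)$ By (\ref{eq:biased}), the $k$-th term of (\ref{eq:glue}) is
$d_G(g,j_V(k))+d_G(j_V(k),\pi_V(h))+\rho(h)$. By the triangle inequality, it
is smallest at $k=\pi(h)$.
\end{proof}

\section{Invariance of the magnitude}
\label{sec:inv}

\subsection{Change of basis}
\label{sec:basis}

For $V\in\{X,Y\}$ and $x\in S$, put
\[
f^V_x=
\begin{cases}
x-q^{\rho(x)}\pi_V(x), & \mbox{if }x\in H_*,\\
x, & \mbox{otherwise}.
\end{cases}
\]
Since $\pi_V(x)\notin H_*$, the family $(f^V_x)_{x\in S}$ is a basis of the
free module on $S$. Let $\Phi$ be the automorphism of this module which sends
$f^X_x$ to $f^Y_x$ for every $x$.

\begin{theorem}
\label{thm:basis}
For all vectors $u$ and $v$, we have
\[
\langle\Phi u,\Phi v\rangle_Y=\langle u,v\rangle_X
\quad\mbox{and}\quad
\eps(\Phi v)=\eps(v).
\]
In particular, if $G$ and $H$ are finite, then $\Mag(X)=\Mag(Y)$.
\end{theorem}
\begin{proof}
The value $\eps(f^V_x)$ is $1-q^{\rho(x)}$ for $x\in H_*$ and $1$ otherwise,
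so it does not depend on $V$. We show that $\langle f^V_x,f^V_y\rangle_V$ does
not depend on $V$ either. Up to symmetry, there are three cases.
\begin{itemize}
\item[(i)]
If $x,y\in G\cup H_0$, it equals $q^{d_V(x,y)}$, and
Lemma \ref{lem:dist} $(a)$ applies.
\item[(ii)]
If $x\in G$ and $y\in H_*$, it equals
$q^{d_V(x,y)}-q^{\rho(y)+d_G(x,\pi_V(y))}$, which is $0$ by
Lemma \ref{lem:dist} $(b)$.
\item[(iii)]
If $x,y\in H^\circ$, it can be computed inside $H$. Indeed, $f^V_x$ is the
image of $x$ or of $x-q^{\rho(x)}\pi(x)$ under the isometric embedding $j_V$,
and likewise for $y$.
\end{itemize}
This proves the two identities. In the finite case they give
$\Phi w_X=w_Y$, and hence $\Mag(Y)=\eps(\Phi w_X)=\eps(w_X)=\Mag(X)$ by
(\ref{eq:weight}).
\end{proof}

\begin{example}
Let $H$ be the complete graph on $\{k_0,k_1,n,b\}$ with the edge $bk_1$
removed. Let $K=\{k_0,k_1\}$, let $\alpha$ exchange $k_0$ and $k_1$, and let
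$G$ be a second copy of $H$. Then $H_0=\{n\}$, $H_*=\{b\}$ and $\pi(b)=k_0$.
The graphs $X$ and $Y$ are not isomorphic, since only $X$ has a vertex of
degree $5$. We have $f^X_b=b-qk_0$ and $f^Y_b=b-qk_1$. In both spaces, this
vector is orthogonal to $G$, its product with $n$ is $q-q^2$, and its product
with itself is $1-q^2$.
\end{example}

\subsection{Further invariants}
\label{sec:conseq}

The results of this subsection are not needed for Theorem \ref{thm:main}.
The two identities of Theorem \ref{thm:basis} hold, with the same proof, over
$\R$ with $q=e^{-t}$ for any scale $t>0$.

\begin{corollary}
Let $q=e^{-t}$ with $t>0$.
\begin{itemize}
\item[$(1)$]
If $G$ and $H$ are finite, then $Z_X$ and $Z_Y$ have the same determinant,
rank and signature.
\item[$(2)$]
In general, $\langle\ ,\ \rangle_X$ is positive definite if and only if
$\langle\ ,\ \rangle_Y$ is. In that case,
$\sup_{v\neq 0}\eps(v)^2/\langle v,v\rangle_V$ is the same for $V=X$ and
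$V=Y$.
\end{itemize}
\end{corollary}
\begin{proof}
The map $\Phi$ identifies the two forms and preserves $\eps$. In the finite
case $\det\Phi=1$, because both changes of basis are unitriangular.
\end{proof}

For a compact positive definite space, the supremum in $(2)$ with $t=1$ is the
supremum of the magnitudes of the finite subsets
\cite[Proposition 2.4.3]{Lei-met}, which is the magnitude of the space
\cite{Mec}. So the invariance extends to such spaces.

\begin{remark}
For finite spaces, the equation $w_Y=\Phi w_X$ says that the coefficients of
the two weightings agree outside $K$, and that for $k\in K$,
\[
w_Y(k)=w_X(k)+m(k)-m(\alpha(k)),\quad\mbox{where }
m(k)=\sum_{h\in H_*,\ \pi(h)=k}q^{\rho(h)}w_X(h).
\]
Leinster's proof for Whitney twists \cite[\S 5]{L} starts from a correction of
this kind at the two gluing vertices.
\end{remark}

\section{Gluing and magnitude homotopy type}
\label{sec:mht}

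\subsection{Cells of the magnitude homotopy type}
\label{sec:cells}

We recall the construction of \cite{TY}, for an arbitrary metric space $V$.
The \emph{length} of a tuple $\bm{x}=(x_0,\dots,x_n)$ is
$d(\bm{x})=\sum_{i=1}^n d(x_{i-1},x_i)$. The tuple is a \emph{sequence} of
degree $n$ if consecutive entries are distinct.

Order $V\times\R$ by declaring $(x,t)\leq(x',t')$ when $d(x,x')\leq t'-t$. Let
$\Cau^\ell(V;a,b)$ be the interval from $(a,0)$ to $(b,\ell)$, and let $\Delta$
be the disjoint union of the order complexes of these intervals over all
$a,b\in V$. The chains $(x_0,t_0)<\dots<(x_n,t_n)$ with
$d(x_0,\dots,x_n)<\ell$ form a subcomplex $\Delta'$. The \emph{magnitude
homotopy type} is the pointed CW complex $\calM^\ell(V)=|\Delta|/|\Delta'|$.

Every chain satisfies $d(x_0,\dots,x_n)\leq t_n-t_0\leq\ell$. So a chain lies
outside $\Delta'$ exactly when
\[
(x_0,t_0)=(a,0),\quad (x_n,t_n)=(b,\ell),\quad
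t_i-t_{i-1}=d(x_{i-1},x_i)>0\quad(1\leq i\leq n).
\]
Thus \emph{the $n$-cells of $\calM^\ell(V)$, apart from the base point, are
the sequences of degree $n$ and length $\ell$}. A face is obtained by deleting
entries, and it is collapsed exactly when the length drops. This has two
immediate consequences.

First, the reduced cellular chain complex is by definition the magnitude chain
complex, and so $\widetilde{H}_n(\calM^\ell(V))\cong\MH^\ell_n(V)$; the same
holds for each pair $a,b$ separately. This is \cite[Theorem 4.7]{TY}.

Second, let $V$ be finite. The entries of $(I-Z_V)^n$ add up to
$(-1)^n\sum q^{d(\bm{x})}$, the sum being over the sequences of degree $n$.
Hence
\[
\Mag(V)=\sum_{\ell\geq 0}\widetilde{\chi}(\calM^\ell(V))\,q^\ell .
\]
Comparing coefficients in $\Mag(X)=\Mag(Y)$ completes the proof of
Theorem \ref{thm:main} $(1)$.

\subsection{Projecting matching}
\label{sec:matching}

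A \emph{matching} on $\Delta$ is a set of disjoint pairs
$\bm{x}\vdash\bm{y}$, where $\bm{x}$ is a face of $\bm{y}$ of codimension one.
We say that $\bm{x}$ is matched \emph{upward} and $\bm{y}$ \emph{downward}.
Unmatched simplices are \emph{critical}. The matching is \emph{bounded and
acyclic} if the number of steps in a path
\[
\bm{x}_1\vdash\bm{y}_1\supset\bm{x}_2\vdash\bm{y}_2\supset\cdots
\qquad(\bm{x}_{i+1}\neq\bm{x}_i)
\]
is bounded in terms of $\bm{x}_1$. In particular, no such path closes up.

We return to $V\in\{X,Y\}$.

\begin{definition}
The \emph{skeleton} of a sequence is the word obtained by erasing its entries
in $K$. A \emph{sticky pair} consists of two entries, adjacent in the skeleton,
of which one lies in $G^\circ$ and the other in $H_*$. A sequence without
sticky pairs is \emph{twistable}.
\end{definition}

A sticky pair is just the pair of end points of a sticky subsequence in the
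sense of \cite{Roff, TY}. Consider a non-twistable sequence of length $\ell$,
and let $g\in G^\circ$ and $h\in H_*$ form its first sticky pair. Read from
$h$ towards $g$, the sequence begins in exactly one of the two ways
\begin{equation}
\label{eq:toggle}
(h,z,\dots)\quad\mbox{or}\quad(h,\pi_V(h),z,\dots),
\qquad z\in G\smallsetminus\{\pi_V(h)\}.
\end{equation}
Pass from one form to the other by inserting or deleting $\pi_V(h)$. This
preserves the length by Lemma \ref{lem:dist} $(b)$. It also preserves the
skeleton, and hence the first sticky pair, so it is an involution. The
resulting matching is the \emph{projecting matching} of
\cite[Definition 5.8]{TY}. By construction, its critical simplices outside
$\Delta'$, that is, its critical cells in $\calM^\ell(V)$ other than the base
point, are the twistable sequences of length $\ell$.

Let $\nu(\bm{x})$ be the number of entries of $\bm{x}$, where entries outside
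$K$ are counted twice.

\begin{lemma}
\label{lem:descent}
Let $\bm{x}\vdash\bm{y}$, and let $\bm{x}'\neq\bm{x}$ be a face of $\bm{y}$
which is matched upward. Then $\nu(\bm{x}')<\nu(\bm{x})$. In particular, the
projecting matching is bounded and acyclic.
\end{lemma}
\begin{proof}
We have $\nu(\bm{y})=\nu(\bm{x})+1$, so the claim holds if $\bm{x}'$ omits an
entry of $\bm{y}$ outside $K$. Otherwise, $\bm{x}'$ has the same skeleton and
the same first sticky pair as $\bm{y}$. If it contained the inserted vertex
$\pi_V(h)$, it would have the second form in (\ref{eq:toggle}) and would be
matched downward. Hence $\bm{x}'\subsetneq\bm{x}$.
\end{proof}

\subsection{Critical cells and sycamore twists}
\label{sec:critical}

Since $X$ and $Y$ have the same underlying set $S$, they have the same
twistable sequences. Only the lengths may differ. So the next result proves
Theorem \ref{thm:main} $(2)$.

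\begin{theorem}
\label{thm:cells}
There is a degree-preserving permutation $\tau$ of the set of twistable
sequences such that $d_Y(\tau(\bm{x}))=d_X(\bm{x})$.
\end{theorem}
\begin{proof}
A \emph{block} of a sequence is a maximal run of consecutive entries in $K$.
Call a block \emph{marked} if the entry just before it or just after it lies
in $H_*$. Let $\tau$ apply $\alpha^{-1}$ to all entries of the marked blocks.
This does not change the skeleton or the positions of the blocks. So $\tau$
permutes the twistable sequences, and its inverse is given by applying
$\alpha$ instead.

We check that the distance between any two consecutive entries is preserved.
\begin{itemize}
\item[(i)]
If both lie in a marked block, this holds because $\alpha$ is an isometry.
\item[(ii)]
Suppose that exactly one of them, say $k$, lies in a marked block. The other,
say $x$, is not in $K$. Nor is it in $G^\circ$, since the two neighbours of
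the block would then form a sticky pair. So $x\in H^\circ$, and
$d_Y(\alpha^{-1}(k),x)=d_H(k,x)=d_X(k,x)$.
\item[(iii)]
If neither lies in a marked block, then neither is moved. A neighbour of an
entry in $H_*$ either lies in a marked block or, by twistability, in
$H^\circ$. So Lemma \ref{lem:dist} $(a)$ applies.\qedhere
\end{itemize}
\end{proof}

\subsection{Additivity (Mayer--Vietoris formula)}
\label{sec:mv}

Lemma \ref{lem:descent} also gives the other application of the projecting
matching in \cite{TY}, a space-level form of the Mayer--Vietoris theorem of
\cite{HW, BK}. Let $\mathring{\calM}^\ell(H)\subset\calM^\ell(H)$ be the union
of the base point and the cells having an entry in $H^\circ$.

\begin{theorem}[{\cite[Proposition 5.13, Theorem 5.14]{TY}}]
Suppose that $H_0=\emptyset$. Then
\[
\calM^\ell(H)=\calM^\ell(K)\vee\mathring{\calM}^\ell(H),\qquad
\calM^\ell(X)\simeq\calM^\ell(G)\vee\mathring{\calM}^\ell(H).
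\]
Consequently,
$\calM^\ell(X)\vee\calM^\ell(K)\simeq\calM^\ell(G)\vee\calM^\ell(H)$.
\end{theorem}
\begin{proof}
For $k,k'\in K$ and $h\in H^\circ$, (\ref{eq:biased}) gives
$d(k,h)+d(h,k')\geq d(k,k')+2\rho(h)$. A face which is not collapsed keeps
both end points, so by this inequality it cannot lose all the entries in
$H^\circ$. Hence $\mathring{\calM}^\ell(H)$ is a subcomplex, and the first
formula follows.

As $H_0=\emptyset$, a sequence in $X$ is twistable exactly when it lies in $G$
or in $H$. So the critical simplices form a subcomplex $L_0$ of $\Delta$, and
$|L_0|/|\Delta'|=\calM^\ell(G)\vee\mathring{\calM}^\ell(H)$. Let $L_n$ consist
of $L_0$ and all pairs $\bm{x}\vdash\bm{y}$ with $\nu(\bm{x})\leq n$. Take such
a pair with $\nu(\bm{x})=n$, and a proper face $\bm{x}'\neq\bm{x}$ of $\bm{y}$.
Then $\bm{x}'\in L_{n-1}$: either $\bm{x}'$ is critical, or
Lemma \ref{lem:descent} applies to the smaller member of the pair containing
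$\bm{x}'$.

Thus $L_n$ is obtained from $L_{n-1}$ by attaching simplices $\bm{y}$ along all
their facets but one, and so $|L_n|$ deformation retracts onto $|L_{n-1}|$.
Perform the $n$-th retraction during the time interval $[2^{-n},2^{1-n}]$.
Since every simplex lies in some $L_n$, we get a deformation retraction of
$|\Delta|$ onto $|L_0|$. It fixes $|\Delta'|$, and so passes to the quotient.
\end{proof}

\begin{remark}
We do not claim that $\tau$ is compatible with the attaching maps. The
arguments above therefore do not decide whether a sycamore twist preserves
magnitude homology or the magnitude homotopy type, a question raised in
\cite{HW} for Whitney twists and in \cite{TY} in general.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AI}
Y. Asao, K. Izumihara,
Geometric approach to graph magnitude homology.
\emph{Homology Homotopy Appl.} 23 (2021).

\bibitem{BK}
R. Bottinelli, T. Kaiser,
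Magnitude homology, diagonality, and median spaces.
\emph{Homology Homotopy Appl.} 23 (2021).

\bibitem{BH}
M. R. Bridson, A. Haefliger,
\emph{Metric spaces of non-positive curvature}.
Springer, 1999.

\bibitem{CL}
Y.-J. Cheng, J. C.-H. Lin,
On the distance matrices of the CP graphs.
arXiv:1805.10269.

\bibitem{GHH}
R. L. Graham, A. J. Hoffman, H. Hosoya,
On the distance matrix of a directed graph.
\emph{J. Graph Theory} 1 (1977), 85--88.

\bibitem{HW}
R. Hepworth, S. Willerton,
Categorifying the magnitude of a graph.
\emph{Homology Homotopy Appl.} 19 (2017), 31--60.

\bibitem{Lei-met}
T. Leinster,
The magnitude of metric spaces.
\emph{Doc. Math.} 18 (2013), 857--905.

\bibitem{L}
T. Leinster,
The magnitude of a graph.
\emph{Math. Proc. Cambridge Philos. Soc.} 166 (2019), 247--264.

\bibitem{LS}
T. Leinster, M. Shulman,
Magnitude homology of enriched categories and metric spaces.
\emph{Algebr. Geom. Topol.} 21 (2021), 2175--2221.

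\bibitem{Mec}
M. W. Meckes,
Positive definite metric spaces.
\emph{Positivity} 17 (2013), 733--757.

\bibitem{Roff}
E. Roff,
Magnitude, homology, and the Whitney twist.
arXiv:2211.02520.

\bibitem{TY}
Y. Tajima, M. Yoshinaga,
Causal order complex and magnitude homotopy type of metric spaces.
arXiv:2302.09752.

\end{thebibliography}

\end{document}
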